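\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{\mathbb{R}Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\HC}{HC}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\per}{\mathsf{per}}
\DeclareMathOperator{\pvd}{\mathsf{pvd}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}

\theoremstyle{plain}
\newtheorem{IntroThm}{Theorem}
\renewcommand{\theIntroThm}{\Alph{IntroThm}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{Prob}{Boundedness problem}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

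\title[Orthogonal spherical objects]{Infinitely many orthogonal spherical
objects over a locally finite Calabi--Yau dg algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18G80, Secondary 16E45, 16G20, 53D37}
\keywords{Spherical objects, Calabi--Yau completions, exact Calabi--Yau
structures, quivers with potential, Garland vanishing}

\begin{document}

\begin{abstract}
Seidel bounded the number of pairwise disjoinable odd-dimensional
Lagrangian spheres in a Liouville domain with a dilation, and Li proposed
that an exact Calabi--Yau structure should suffice. We show that the
categorical form of this boundedness statement is false, even for the dg
algebras which define Hom-finite cluster categories. For every $n\geq7$
with $n\equiv3\pmod4$, we construct a connective exact $n$-Calabi--Yau dg
algebra which is finite dimensional in each degree and has infinitely many
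pairwise orthogonal spherical modules.

In dimension three, we obtain such a family over a complete Ginzburg dg
algebra, without a finiteness assertion on its Jacobian algebra. We also
give a Jacobi-finite example with two orthogonal spherical modules of the
same dimension vector.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Spherical objects are the categorical counterparts of Lagrangian spheres
\cite{ST01}. An object $S$ of an $n$-Calabi--Yau category over $\CC$ is
\emph{spherical} if $\Ext^*(S,S)\cong H^*(S^n;\CC)$. Two objects are
\emph{orthogonal} if all extension groups between them vanish, as happens
for disjoint Lagrangians.

How many pairwise orthogonal spherical objects can one category contain?
If $n$ is even, such a family satisfies $\chi(S_i,S_j)=2\delta_{ij}$, so
its size is at most the rank of the Grothendieck group. If $n$ is odd,
the Euler form vanishes on the family and gives no information.

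Seidel and Solomon refined the Euler form in the presence of a
\emph{dilation}, an infinitesimal symmetry which rescales the Calabi--Yau
structure \cite{SS12}. Seidel used dilations to bound the number of
pairwise disjoinable Lagrangian spheres in odd dimensions \cite{Sei14};
see also \cite{Sei15}. His mechanism is easiest to see for graded objects.
Suppose that the Calabi--Yau structure has weight $a\neq0$ for an
auxiliary grading. The graded Euler form is then
\[
\chi_q(S_i,S_j)=(1-q^a)\,\delta_{ij},
\]
which is nondegenerate on the span of the family.

Li studied the weaker condition that the Calabi--Yau structure be
\emph{exact}, that is, lie in the image of the Connes operator. He proved
homological essentiality of Lagrangian spheres in many such cases, and
proposed that Seidel's bound persists \cite{Li24}.

A categorical version of this proposal needs a finiteness hypothesis.
Indeed, the enveloping algebra $U(\mathfrak{sl}_2)$ is a $3$-Calabi--Yau
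algebra defined by a potential \cite{Gin06}, and its finite-dimensional
simple modules are spherical and pairwise orthogonal. The natural
hypothesis is the one under which Amiot and Guo constructed Hom-finite
cluster categories \cite{Ami09,Guo11}: the dg algebra $\Gamma$ is smooth,
connective and Calabi--Yau, and $H^0\Gamma$ is finite dimensional. The
category $\pvd\Gamma$ of dg modules with finite-dimensional total
cohomology is then generated by finitely many simple modules. Its
Grothendieck group has finite rank, which settles the question for even
$n$.

\begin{Prob}
Let $\Gamma$ be a smooth connective exact $n$-Calabi--Yau dg algebra with
$\dim H^0\Gamma<\infty$. Is there a bound, depending only on $\Gamma$, on
the size of a family of pairwise orthogonal spherical objects of
$\pvd\Gamma$?
\end{Prob}

\subsection*{A negative answer}

Our main theorem shows that there is no such bound.

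\begin{IntroThm}[Infinite orthogonal families]\label{thm:A}
Let $n\geq7$ with $n\equiv3\pmod4$. There is a smooth exact
$n$-Calabi--Yau dg algebra $\Gamma$ over $\CC$ with the following
properties.
\begin{enumerate}
\item The underlying graded algebra is the path algebra of a finite
graded quiver. We have $\Gamma^{>0}=0$ and $\dim\Gamma^i<\infty$ for every
$i$.
\item There are finite-dimensional $H^0\Gamma$-modules $S_1,S_2,\ldots$
such that
\[
\Ext^p_\Gamma(S_i,S_j)\cong
\begin{cases}
\CC&\text{if $i=j$ and $p\in\{0,n\}$},\\
0&\text{otherwise}.
\end{cases}
\]
\item The classes of the $S_i$ in $K_0(\pvd\Gamma)$ are all proportional.
\end{enumerate}
\end{IntroThm}

In particular, the autoequivalence group of $\pvd\Gamma$ contains a free
abelian group of infinite rank (Corollary~\ref{cor:twists}).

Write $n=2g+1$. We start from a finite $(g+1)$-dimensional quotient $Y$ of
a Bruhat--Tits building. By Garland's theorem \cite{Gar73}, unitary local
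systems on $Y$ have no cohomology in degrees $1,\ldots,g$. An ordering of
the vertices and Adams's cobar construction \cite{Ada56} turn these local
systems into modules over a dg algebra with finite-dimensional $H^0$.

After one loop is added for each top simplex, the only higher extension
group between two such modules is a space of simplicial coboundaries. We
then take Keller's Calabi--Yau completion \cite{Kel11}, deformed by the sum
of the squares of the loops. The Hessian of this potential pairs the
coboundary spaces with each other. As in combinatorial Hodge theory
\cite{Eck45}, positivity makes this pairing perfect, for all pairs of
unitary local systems at once. The coboundary spaces therefore cancel
against their duals.

\subsection*{Quivers with potential}

For $n=3$ the loops have degree zero, and the argument for local
finiteness no longer applies. We obtain the following two statements.

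\begin{IntroThm}[Dimension three]\label{thm:B}\leavevmode
\begin{enumerate}
\item There is a finite quiver with potential whose complete Ginzburg dg
algebra has infinitely many pairwise orthogonal spherical
finite-dimensional nilpotent modules.
\item There is a Jacobi-finite quiver with potential which has two
orthogonal spherical modules of the same dimension vector.
\end{enumerate}
\end{IntroThm}

Thus orthogonal spherical objects can have linearly dependent classes in
the Jacobi-finite case. We do not decide the boundedness problem for $n=3$
or for $n\equiv1\pmod4$. Our results are also purely categorical. We do
not realize the modules as embedded Lagrangians, so the geometric
questions of Seidel and Li are not answered here.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} recalls the extension complexes of dg quiver
algebras, deformed Calabi--Yau completions and Garland's theorem.
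Section~\ref{sec:hessian} computes extension groups over a completion
deformed by a sum of squares. Section~\ref{sec:main} constructs the dg
algebras and proves Theorem~\ref{thm:A}. Section~\ref{sec:three} proves
Theorem~\ref{thm:B}.

\subsection*{Conventions}
The ground field is $\CC$, gradings are cohomological, and $D$ is the
linear dual. Modules are right modules, and paths are composed from left
to right. An arrow $\alpha\colon u\to v$ acts on a module $M$ by a map
$\alpha^M\colon M_u\to M_v$. Products of linear maps between such vertex
spaces are also read from left to right.

An \emph{$n$-Calabi--Yau structure} on a smooth dg algebra $\Gamma$ is a
class in $\HC^-_n(\Gamma)$ whose image in $\HH_n(\Gamma)$ gives an
isomorphism $\RHom_{\Gamma^e}(\Gamma,\Gamma^e)[n]\simeq\Gamma$. It is
\emph{exact} if it lies in the image of
$\HC_{n-1}(\Gamma)\to\HC^-_n(\Gamma)$; compare \cite{VdB15}.

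\section{Preliminaries}\label{sec:prelim}

\subsection{Extension complexes}

A \emph{dg quiver algebra} is a dg algebra $A=(\CC Q,\partial)$, where $Q$
is a finite quiver with arrows in nonpositive degrees and $\partial$
vanishes on $R=\CC^{Q_0}$. The differential of an arrow involves only
arrows of larger degree, so $A$ is semifree over $R$. If $V$ is the span
of the arrows, then
\[
P_A=\Cone\bigl(A\otimes_RV\otimes_RA\longrightarrow A\otimes_RA\bigr)
\]
is a finite semifree resolution of the diagonal bimodule
\cite[Section~3]{Kel11}. Here the first term is the dg bimodule of
differentials $\Omega^1_RA$. We write $s\alpha$ for the generator of $P_A$
of degree $|\alpha|-1$ given by an arrow $\alpha$.

Let $M$ and $N$ be finite-dimensional $H^0A$-modules. Arrows of negative
degree act on them by zero. Put
\[
C_A^0(M,N)=\bigoplus_{v\in Q_0}\Hom(M_v,N_v),\qquad
C_A^j(M,N)=\bigoplus_{\substack{\alpha\colon u\to v\\|\alpha|=1-j}}
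\Hom(M_u,N_v)\quad(j\geq1).
\]
We regard $f\in C_A^j(M,N)$, for $j\geq1$, as a function on the arrows
which vanishes outside degree $1-j$. We extend it linearly to $A$ by
\begin{equation}\label{eq:leibniz}
f(\alpha_1\cdots\alpha_r)=\sum_{i=1}^r
\alpha_1^M\cdots\alpha_{i-1}^M\,f(\alpha_i)\,
\alpha_{i+1}^N\cdots\alpha_r^N.
\end{equation}
Define a differential by
\[
(d\varphi)(\alpha)=\alpha^M\varphi_v-\varphi_u\alpha^N
\quad(\varphi\in C_A^0,\ \alpha\colon u\to v),\qquad
(df)(\alpha)=f(\partial\alpha)\quad(f\in C_A^{\geq1}).
\]

\begin{Lem}\label{lem:complex}
Let $L_{M,N}=\Hom_\CC(M,N)$, regarded as an $A$-bimodule, and put
$P_A^\vee=\Hom_{A^e}(P_A,A^e)$.
\begin{enumerate}
\item We have
$C_A(M,N)\cong\Hom_{A^e}(P_A,L_{M,N})\simeq\RHom_A(M,N)$.
\item The trace pairing gives an isomorphism of complexes
\[
\Hom_{A^e}(P_A^\vee,L_{M,N})\cong DC_A(N,M).
\]
\end{enumerate}
\end{Lem}
\begin{proof}
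Bimodule maps $\Omega^1_RA\to L_{M,N}$ are derivations of $A$ vanishing on
$R$. They satisfy \eqref{eq:leibniz}. No Koszul sign occurs, since a term
is zero unless all its other arrows have degree zero. This identifies the
first two complexes in (1), up to signs in the differential which depend
only on the degree. The second assertion of (1) holds because
$M\otimes_AP_A$ is a cofibrant resolution of $M$.

The bimodule $P_A$ is finite semifree, and the trace identifies
$DL_{M,N}$ with $L_{N,M}$. Hence
\[
\Hom_{A^e}(P_A^\vee,L_{M,N})\cong L_{M,N}\otimes_{A^e}P_A
\cong D\Hom_{A^e}(P_A,L_{N,M}),
\]
which proves (2).
\end{proof}

\subsection{Deformed Calabi--Yau completions}

Fix an integer $n$ and put $\theta=P_A^\vee[n-1]$. As a graded bimodule,
$\theta$ is free on the following arrows:
\begin{itemize}
\item an arrow $\alpha^*\colon v\to u$ of degree $2-n-|\alpha|$ for each
arrow $\alpha\colon u\to v$ of $Q$;
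\item a loop $t_v$ of degree $1-n$ at each vertex $v$.
\end{itemize}
A cycle of cohomological degree $2-n$ in $A\otimes_{A^e}P_A$ is the same
as a closed bimodule map $c\colon\theta\to A$ of degree one. It represents
a class in $\HH_{n-2}(A)$. The \emph{deformed Calabi--Yau completion}
$\Pi_n(A,c)$ is the tensor algebra $T_A(\theta)$, with the differential
which extends that of $A$ and equals $\partial_\theta+c$ on $\theta$
\cite[Section~5]{Kel11}.

\begin{Thm}[{Keller, Yeung \cite{Kel11,Kel18,Yeu16}}]\label{thm:completion}
Let $A$ be a dg quiver algebra. If the class of $c$ lifts to
$\HC^-_{n-2}(A)$, then $\Pi_n(A,c)$ is smooth and has an $n$-Calabi--Yau
structure.
\end{Thm}

The hypothesis holds when the class of $c$ is in the image of the Connes
operator $\HC_{n-3}(A)\to\HH_{n-2}(A)$, since this operator factors
through $\HC^-_{n-2}(A)$.

\subsection{Complexes with little unitary cohomology}

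\begin{Thm}[{Garland, Casselman \cite{Gar73,Cas74}}]\label{thm:garland}
Let $G$ be a discrete cocompact subgroup of $SL_{r+1}(\mathbb Q_p)$, and
let $U$ be a finite-dimensional unitary representation of $G$. Then
$H^j(G,U)=0$ for $0<j<r$.
\end{Thm}

Garland proved this for $p$ sufficiently large in terms of $r$, which is
enough for us.

\begin{Cor}\label{cor:Y}
For every $g\geq1$, there are a finite connected simplicial complex $Y$ of
dimension $g+1$ and pairwise nonisomorphic irreducible unitary local
systems $V_1,V_2,\ldots$ of finite rank on $Y$ such that
\[
H^p\bigl(Y;\mathcal Hom(V_i,V_j)\bigr)=0
\qquad(1\leq p\leq g,\ \ i,j\geq1).
\]
\end{Cor}
\begin{proof}
The group $SL_{g+2}(\mathbb Q_p)$ has a discrete cocompact subgroup $G$
\cite{BH78}. It is finitely generated, so by Selberg's lemma we may assume
that it is torsion-free. It then acts freely and cocompactly on the
Bruhat--Tits building, which is contractible of dimension $g+1$. After two
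barycentric subdivisions, the quotient is a finite simplicial complex $Y$
which is a $K(G,1)$.

The group $G$ is infinite, and it is residually finite by Malcev's
theorem. It therefore has infinitely many nonisomorphic irreducible
complex representations with finite image. Otherwise the intersection of
their kernels would be a nontrivial subgroup which dies in every finite
quotient. These representations are unitarizable, and
Theorem~\ref{thm:garland} applies to $\Hom(V_i,V_j)$.
\end{proof}

\section{Completions deformed by a sum of squares}\label{sec:hessian}

In this section, $g\geq3$ is odd and $n=2g+1$. We fix a dg quiver algebra
$A$ whose arrows have degrees in $[-g,0]$. We also fix distinct loops
$w_1,\ldots,w_m$ of its quiver with
\[
|w_\ell|=1-g,\qquad\partial w_\ell=0.
\]
The loops have even degree, so $[w_\ell,w_\ell]=0$. Hence
$\sum_\ell w_\ell\otimes sw_\ell$ is a cycle in $A\otimes_{A^e}P_A$. It
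represents the image under the Connes operator of the potential
\[
W=\tfrac12\sum_\ell w_\ell^2\in\HC_{n-3}(A).
\]
Up to an overall sign, the corresponding map $c\colon\theta\to A$ is given
by $c(w_\ell^*)=w_\ell$, and it vanishes on all other generators. Put
\[
\Gamma=\Pi_n(A,c).
\]

\begin{Lem}\label{lem:finite}
The dg algebra $\Gamma$ is a dg quiver algebra with $H^0\Gamma=H^0A$. If
the arrows of $A$ of degree zero form no oriented cycle, then every
$\Gamma^i$ is finite dimensional and $\Gamma$ is exact $n$-Calabi--Yau.
\end{Lem}
\begin{proof}
The arrows $\alpha^*$ have degree at most $2-n+g=1-g\leq-2$, and the
loops $t_v$ have degree $-2g$. Thus $\Gamma$ and $A$ agree in degrees at
least $-1$, which proves the first assertion.

Now assume that there is no oriented cycle of degree zero. A path of
degree $-i$ contains at most $i$ arrows of negative degree. They separate
it into paths of degree zero, of which there are finitely many. Hence
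$\Gamma^{-i}$ is finite dimensional.

Theorem~\ref{thm:completion} gives a Calabi--Yau structure in
$\HC^-_n(\Gamma)$. The algebra $\Gamma$ is connective, and the kernel of
$H^0\Gamma\to R$ is nilpotent. Goodwillie's invariance theorem
\cite{Goo85} therefore gives $\HP_*(\Gamma)\cong\HP_*(R)$. As $n$ is odd,
$\HP_n(\Gamma)=0$. The exact sequence
\[
\HC_{n-1}(\Gamma)\longrightarrow\HC^-_n(\Gamma)\longrightarrow
\HP_n(\Gamma)
\]
shows that the Calabi--Yau structure is exact.
\end{proof}

The next proposition describes how $W$ enters the extension groups.

\begin{Prop}[Hessian sequence]\label{prop:hessian}
For finite-dimensional $H^0A$-modules $M$ and $N$, there is a long exact
sequence
\begin{multline*}
\cdots\longrightarrow D\Ext_A^{n-j}(N,M)\longrightarrow
\Ext_\Gamma^j(M,N)\longrightarrow\Ext_A^j(M,N)\\
\xrightarrow{\ h^j\ }D\Ext_A^{n-j-1}(N,M)\longrightarrow\cdots.
\end{multline*}
For cocycles $f\in C_A^g(M,N)$ and $f'\in C_A^g(N,M)$, we have
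\begin{equation}\label{eq:hessian}
\bigl\langle h^g[f],[f']\bigr\rangle
=\pm\sum_{\ell=1}^m\tr\bigl(f(w_\ell)f'(w_\ell)\bigr),
\end{equation}
with a sign depending only on $g$.
\end{Prop}
\begin{proof}
Since $A$ is a dg subalgebra of $\Gamma$, restriction to the arrows of $A$
gives an exact sequence of complexes
\[
0\longrightarrow C'\longrightarrow C_\Gamma(M,N)\longrightarrow
C_A(M,N)\longrightarrow0.
\]
An element $f\in C'$ vanishes on $A$, so by \eqref{eq:leibniz} its
restriction to $\theta$ is a bimodule map. For a generator $\xi$ of
$\theta$ we have
\[
(df)(\xi)=f(\partial_\theta\xi)+f(c(\xi))=f(\partial_\theta\xi).
\]
Lemma~\ref{lem:complex}(2) now gives
\[
C'\cong\Hom_{A^e}(\theta,L_{M,N})[-1]\cong DC_A(N,M)[-n].
\]
Under this isomorphism, the value on $\alpha^*$ is paired by the trace
with the value on $\alpha$, with a sign depending only on $|\alpha|$ and
$n$. Taking cohomology gives the long exact sequence.

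To compute $h^g$, extend a cocycle $f\in C_A^g(M,N)$ to
$\widetilde f\in C_\Gamma^g(M,N)$ by zero on the generators of $\theta$.
Every path occurring in $\partial_\theta\xi$ contains one such generator.
This generator acts by zero on $M$ and $N$, and it is killed by
$\widetilde f$. Therefore $\widetilde f(\partial_\theta\xi)=0$ and
\[
(d\widetilde f)(\xi)=f(c(\xi)).
\]
Thus $d\widetilde f\in C'$ takes the value $f(w_\ell)$ on $w_\ell^*$ and
vanishes on the other generators. Pairing it with $f'$ gives
\eqref{eq:hessian}.
\end{proof}

\begin{Cor}\label{cor:cancel}
Suppose that $\Ext_A^*(M,N)$ and $\Ext_A^*(N,M)$ are concentrated in
degrees $0$ and $g$, and that the pairing \eqref{eq:hessian} is perfect.
Then
\[
\Ext_\Gamma^j(M,N)\cong
\begin{cases}
\Hom_A(M,N)&j=0,\\
D\Hom_A(N,M)&j=n,\\
0&\text{otherwise}.
\end{cases}
\]
\end{Cor}
\begin{proof}
The complex $C'$ has cohomology only in degrees $n$ and $n-g=g+1$. So
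$h^g$ is the only connecting map which can be nonzero, and it is an
isomorphism by assumption.
\end{proof}

\section{Spherical modules from local systems}\label{sec:main}

We keep $g\geq3$ odd and $n=2g+1$. Let $Y$ be a finite simplicial complex
of dimension $g+1$, and fix a total order on its vertices.

\subsection{The dg algebra of an ordered complex}

\begin{Def}\label{def:A}
Let $Q_Y$ be the graded quiver with the same vertices as $Y$ and with
\begin{enumerate}
\item an arrow $x_\sigma=x_{v_0\ldots v_p}\colon v_0\to v_p$ of degree
$1-p$ for each simplex $\sigma=(v_0<\cdots<v_p)$ with $p\geq1$;
\item a loop $w_\sigma$ at $v_0$ of degree $1-g$ for each top simplex
$\sigma=(v_0<\cdots<v_{g+1})$.
\end{enumerate}
For $\sigma=(v_0<\cdots<v_p)$, put
\[
z_\sigma=\sum_{i=1}^{p-1}(-1)^i
\bigl(x_{v_0\ldots\widehat{v_i}\ldots v_p}
-x_{v_0\ldots v_i}\,x_{v_i\ldots v_p}\bigr).
\]
Define $A_Y=(\CC Q_Y,\partial)$ by
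\[
\partial w_\sigma=0,\qquad
\partial x_\sigma=
\begin{cases}
z_\sigma&\dim\sigma\leq g,\\
z_\sigma-w_\sigma\,x_{v_0v_{g+1}}&\dim\sigma=g+1.
\end{cases}
\]
\end{Def}

Without the loops, this is the many-object form of Adams's cobar
construction \cite{Ada56,RZ18}.

\begin{Lem}\label{lem:square}
We have $\partial^2=0$. The arrows of $Q_Y$ have degrees in $[-g,0]$, and
those of degree zero form no oriented cycle.
\end{Lem}
\begin{proof}
The loops and the edges are closed, so it suffices to prove
$\partial z_\sigma=0$. Only proper faces of $\sigma$ occur in $z_\sigma$,
so no loop occurs in $\partial z_\sigma$. Each term of
$\partial z_\sigma$ arises from two indices $0<i<j<p$, at each of which we
either omit the vertex or split the simplex. It arises in two orders.

Treating $j$ first gives the sign $(-1)^{i+j}$, multiplied by $-1$ for each
splitting. Now treat $i$ first. If $v_i$ is omitted, then $v_j$ has
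position $j-1$. If we split at $v_i$, then $v_j$ has position $j-i$ in the
second factor, and the Leibniz rule contributes $(-1)^{1-i}$. In both cases
$(-1)^j$ is replaced by $(-1)^{j-1}$, so the two terms cancel.

Since $g\geq3$, the arrows of degree zero are exactly the edges of $Y$.
They increase the order on the vertices.
\end{proof}

A local system $M$ on $Y$ gives an $H^0A_Y$-module, again denoted by $M$.
Its space at $v$ is the fibre $M_v$, and $x_{uv}$ acts by parallel
transport along the edge. The relations
$x_{v_0v_1}x_{v_1v_2}=x_{v_0v_2}$ hold by flatness.

Let $N$ be a second local system and put $\cL=\mathcal Hom(M,N)$. A cochain
in $C^p(Y;\cL)$ assigns to each $p$-simplex a section of $\cL$ over its
closure. Write $\delta$ for the coboundary and $B^p(Y;\cL)$ for the space
of coboundaries of degree $p$.

\begin{Prop}\label{prop:ext}
Let $M$ and $N$ have finite rank, and suppose that $H^p(Y;\cL)=0$ for
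$1\leq p\leq g$. Then $\Ext_{A_Y}^*(M,N)$ is concentrated in degrees $0$
and $g$. In degree zero it is $H^0(Y;\cL)$. In degree $g$, evaluation on
the loops gives an isomorphism
\[
\Ext_{A_Y}^g(M,N)\xrightarrow{\ \sim\ }B^{g+1}(Y;\cL),\qquad
[f]\longmapsto\bigl(f(w_\sigma)\bigr)_\sigma.
\]
\end{Prop}
\begin{proof}
For any vertices $u,v$ of a simplex $\sigma$, parallel transport inside
$\sigma$ identifies $\Hom(M_u,N_v)$ with the sections of $\cL$ over
$\sigma$. In this way the arrows $x_\sigma$ with $\dim\sigma=p$ contribute
$C^p(Y;\cL)$ to $C_{A_Y}^p(M,N)$. The loops contribute a copy of
$C^{g+1}(Y;\cL)$ to $C_{A_Y}^g(M,N)$.

In degree zero, $d$ is the simplicial coboundary. For $p\geq2$, only the
edges act nontrivially on $M$ and $N$, so \eqref{eq:leibniz} gives
\[
f(z_\sigma)=x_{v_0v_1}^Mf(x_{v_1\ldots v_p})
+\sum_{i=1}^{p-1}(-1)^if(x_{v_0\ldots\widehat{v_i}\ldots v_p})
+(-1)^pf(x_{v_0\ldots v_{p-1}})\,x_{v_{p-1}v_p}^N.
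\]
This is again the simplicial coboundary. Moreover,
$f(w_\sigma x_{v_0v_{g+1}})=f(w_\sigma)x^N_{v_0v_{g+1}}$ defines the same
section over $\sigma$ as $f(w_\sigma)$. Writing $C^p=C^p(Y;\cL)$, we find
that $C_{A_Y}(M,N)$ is
\[
C^0\xrightarrow{\ \delta\ }\cdots\xrightarrow{\ \delta\ }C^{g-1}
\xrightarrow{\ (\delta,0)\ }C^g\oplus C^{g+1}
\xrightarrow{\ (b,u)\mapsto\delta b-u\ }C^{g+1}.
\]
The last map is surjective. In degrees below $g$, the cohomology is that
of $Y$. The cocycles of degree $g$ are the pairs $(b,\delta b)$, so the
cohomology in that degree is $C^g/\delta C^{g-1}$. Since $H^g(Y;\cL)=0$,
the second coordinate maps it isomorphically onto $B^{g+1}(Y;\cL)$.
\end{proof}

\subsection{Nondegeneracy of the Hessian}

\begin{Lem}\label{lem:positive}
If $M$ and $N$ are unitary local systems of finite rank, then the pairing
\begin{gather*}
B^{g+1}\bigl(Y;\mathcal Hom(M,N)\bigr)\times
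B^{g+1}\bigl(Y;\mathcal Hom(N,M)\bigr)\longrightarrow\CC,\\
(u,u')\longmapsto\sum_{\dim\sigma=g+1}\tr\bigl(u(\sigma)u'(\sigma)\bigr),
\end{gather*}
is perfect.
\end{Lem}
\begin{proof}
Parallel transport is unitary, so the fibrewise adjoint
$u\mapsto u^\dagger$ is an antilinear isomorphism of local systems
$\mathcal Hom(M,N)\to\mathcal Hom(N,M)$. It commutes with $\delta$, and
hence gives a bijection between the two spaces of coboundaries. For
$u\neq0$, we have $\sum_\sigma\tr(u(\sigma)u(\sigma)^\dagger)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Write $n=2g+1$, so that $g\geq3$ is odd. Choose $Y$ and $V_1,V_2,\ldots$ as
in Corollary~\ref{cor:Y}. By Lemma~\ref{lem:square}, we can apply
Section~\ref{sec:hessian} to $A_Y$ and the loops $w_\sigma$. Let $\Gamma$
be the resulting deformed completion. By Lemma~\ref{lem:finite}, it is
exact $n$-Calabi--Yau and satisfies (1).

Let $S_i$ be the module over $H^0\Gamma=H^0A_Y$ given by $V_i$. By
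Proposition~\ref{prop:ext}, the groups $\Ext^*_{A_Y}(S_i,S_j)$ are
concentrated in degrees $0$ and $g$. Schur's lemma shows that the part of
degree zero is $\CC$ for $i=j$ and zero otherwise. The same proposition
identifies the pairing \eqref{eq:hessian} with that of
Lemma~\ref{lem:positive}, up to sign. It is therefore perfect, and
Corollary~\ref{cor:cancel} gives (2).

Finally, $S_i$ has dimension $\operatorname{rank}V_i$ at every vertex. Its
class is this multiple of the sum of the classes of the simple modules,
which proves (3).
\end{proof}

\begin{Cor}\label{cor:twists}
For $\Gamma$ as in Theorem~\ref{thm:A}, the group of autoequivalences of
$\pvd\Gamma$ contains a free abelian group of infinite rank.
\end{Cor}
\begin{proof}
By \cite[Section~2]{ST01}, the spherical twists $T_i$ along the $S_i$ are
autoequivalences. They commute, since the $S_i$ are pairwise orthogonal.
A finite product $\prod_iT_i^{a_i}$ sends $S_j$ to $S_j[a_j(1-n)]$. It is
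therefore trivial only if all the $a_j$ vanish.
\end{proof}

\begin{Rem}
The congruence on $n$ is used only to make the loops even. For
$n\equiv1\pmod4$ they would be odd, and each $w_\sigma^2$ would be a
multiple of a graded commutator. A quadratic potential would then give a
skew-symmetric pairing, to which Lemma~\ref{lem:positive} does not apply.
\end{Rem}

\section{Quivers with potential}\label{sec:three}

Let $(Q,W)$ be a finite quiver with potential, with complete Ginzburg dg
algebra $\widehat\Gamma$. The category $\pvd\widehat\Gamma$ is
$3$-Calabi--Yau. Its standard heart consists of the finite-dimensional
nilpotent representations of $Q$ on which all cyclic derivatives
$\partial_\alpha W$ vanish \cite{Kel11,KY11}. For such representations,
$\Ext^1(M,N)$ is the quotient of
\begin{equation}\label{eq:Z}
Z(M,N)=\Bigl\{f\in\bigoplus_{\alpha\colon u\to v}\Hom(M_u,N_v)\Bigm|
f(\partial_\alpha W)=0\text{ for all }\alpha\Bigr\}
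\end{equation}
by the image of $\bigoplus_v\Hom(M_v,N_v)$. Here $f$ is extended to paths
by \eqref{eq:leibniz}. By Calabi--Yau duality, a family $(S_i)$ of such
representations is spherical and pairwise orthogonal if and only if
\begin{equation}\label{eq:criterion}
\dim\Hom(S_i,S_j)=\delta_{ij},\qquad\Ext^1(S_i,S_j)=0
\qquad\text{for all }i,j.
\end{equation}

\subsection{An infinite family}

\begin{proof}[Proof of Theorem~\ref{thm:B}(1)]
Choose $Y$ and $V_1,V_2,\ldots$ as in Corollary~\ref{cor:Y} for $g=1$, and
order the vertices. Let $Q$ have an arrow $x_{uv}\colon u\to v$ for each
edge $(u<v)$, and an arrow $a_\sigma\colon v_2\to v_0$ for each triangle
$\sigma=(v_0<v_1<v_2)$. Put
\[
W=\sum_\sigma\Bigl((x_{v_0v_1}x_{v_1v_2}-x_{v_0v_2})\,a_\sigma
-\tfrac12(x_{v_0v_2}a_\sigma)^2\Bigr).
\]
Let $S_i$ be the representation in which the edges act by parallel
transport in $V_i$ and the $a_\sigma$ act by zero. It is nilpotent and
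satisfies the Jacobian relations. The first condition in
\eqref{eq:criterion} follows from Schur's lemma.

Put $\cL=\mathcal Hom(V_i,V_j)$ and let $f\in Z(S_i,S_j)$. As in the proof
of Proposition~\ref{prop:ext}, its values on the edges form a cochain
$b\in C^1(Y;\cL)$. Its values on the $a_\sigma$ form a cochain
$u\in C^2(Y;\cL)$. We have
\[
\partial_{a_\sigma}W=x_{v_0v_1}x_{v_1v_2}-x_{v_0v_2}
-x_{v_0v_2}a_\sigma x_{v_0v_2},
\]
so the equations $f(\partial_{a_\sigma}W)=0$ say that $\delta b=u$.

The map $f$ kills every path containing two arrows of the form
$a_\sigma$. For an edge $e$, the equation $f(\partial_{x_e}W)=0$ therefore
reads
\[
\sum_{\sigma\supset e}[\sigma:e]\,u(\sigma)|_e=0,
\]
where $[\sigma:e]=\pm1$ is the incidence number. This says that
$\delta^*u=0$, where $\delta^*$ is the adjoint of $\delta$ for the
Hermitian inner product on cochains. Hence
$\|u\|^2=\langle b,\delta^*u\rangle=0$. So $u=0$ and $b$ is a cocycle.
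Since $H^1(Y;\cL)=0$, it is a coboundary, and $\Ext^1(S_i,S_j)=0$.
\end{proof}

\subsection{A Jacobi-finite example}

\begin{proof}[Proof of Theorem~\ref{thm:B}(2)]
Let $Q$ be the Markov quiver, with arrows
\[
a_1,a_2\colon1\to2,\qquad b_1,b_2\colon2\to3,\qquad c_1,c_2\colon3\to1,
\]
and let
\[
W=a_1b_1c_1+a_2b_2c_2-a_1b_2c_1a_2b_1c_2.
\]
This is Labardini-Fragoso's potential for the once-punctured torus, and it
is Jacobi-finite \cite{Lab09,Lad12}. Define two representations of
dimension vector $(1,1,1)$. In $S$, the arrows $a_1$ and $b_2$ act by $1$.
In $S'$, the arrows $a_2$ and $b_1$ act by $1$. All other arrows act by
zero. Both are nilpotent and satisfy the Jacobian relations. Each has
endomorphism algebra $\CC$, and there are no nonzero maps between them.

Let $M,N\in\{S,S'\}$, and write $\alpha_i,\beta_i,\gamma_i\in\CC$ for the
values of $f$ on $a_i,b_i,c_i$. The equations \eqref{eq:Z} are
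\begin{gather*}
b_i^M\gamma_i=0,\qquad\gamma_ia_i^N=0\qquad(i=1,2),\\
\alpha_1b_1^N+a_1^M\beta_1=(a_2b_1)^M\gamma_2\,(a_1b_2)^N,\qquad
\alpha_2b_2^N+a_2^M\beta_2=(a_1b_2)^M\gamma_1\,(a_2b_1)^N.
\end{gather*}
The image of $\bigoplus_v\Hom(M_v,N_v)$ in $Z(M,N)$ has dimension
$3-\dim\Hom(M,N)$.

For $M=N=S$, the equations become
$\gamma_1=\gamma_2=\beta_1=\alpha_2=0$. Thus $\dim Z(S,S)=2$ and
$\Ext^1(S,S)=0$. For $(M,N)=(S,S')$, they become
\[
\gamma_2=0,\qquad\alpha_1+\beta_1=0,\qquad\gamma_1=0.
\]
Thus $\dim Z(S,S')=3$ and $\Ext^1(S,S')=0$. Interchanging the subscripts
$1$ and $2$ on the arrows preserves $W$ and exchanges $S$ with $S'$. This
gives the two remaining cases of \eqref{eq:criterion}.
\end{proof}

\begin{Rem}
In the computation for $(S,S')$, the equation $\gamma_1=0$ comes from the
term of length six. Without that term, the potential is homogeneous and
$\Ext^1(S,S')\cong\CC$. The term of length six thus plays the same role as
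the sum of squares in Section~\ref{sec:hessian}.
\end{Rem}

\end{document}
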